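\documentclass[11pt,leqno]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\glip}{\mathrm{GLip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the Liu--Sj\"ogren characterization
of the Gaussian Lipschitz space
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 26A16; Secondary 46E35, 47D07.
\endgraf {\it Key words and phrases}.
Gaussian Lipschitz space, Mehler's formula, subordination.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}\small
\noindent{\bf Abstract.}
Liu and Sj\"ogren used sharp pointwise bounds for the Ornstein--Uhlenbeck
Poisson kernel to describe the Gaussian Lipschitz space by a continuity
condition. We prove their theorem, with the equivalence of norms, without
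estimating that kernel. The proof rests on the fact that the
Ornstein--Uhlenbeck semigroup acts on a Poisson integral by translating the
one-dimensional subordination density.
\end{minipage}
\end{center}

\section{Introduction and main results}

Fix $n\ge1$ and equip $\rn$ with the probability measure
$d\gamma(z)=\pi^{-n/2}e^{-|z|^2}\,dz$. The \emph{Ornstein--Uhlenbeck semigroup}
associated with $\mathcal L=-\frac12\Delta+x\cdot\nabla$ acts on a bounded
measurable function by Mehler's formula
\begin{equation}\label{mehler}
T_sf(x)=\int_\rn f\big(e^{-s}x+\sqrt{1-e^{-2s}}\,z\big)\,d\gamma(z),
\qquad s\ge0.
\end{equation}
Its \emph{Poisson semigroup} is
\begin{equation}\label{sub}
P_tf(x)=\int_0^\infty \mu_t(s)\,T_sf(x)\,ds,\qquad
\mu_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/(4s)},\qquad t>0.
\end{equation}
With $\mu_t(s)=0$ for $s\le0$, each $\mu_t$ is a smooth probability density
on $\rr$, and $\mu_t(s)=t^{-2}\mu_1(s/t^2)$. For $s,t>0$, the functions $T_sf$
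and $P_tf$ are defined everywhere, are bounded by $\|f\|_{L^\infty}$, and
depend only on the class of $f$ in $L^\infty$. The only other facts that we
take for granted are the pointwise semigroup laws $T_sT_r=T_{s+r}$ and
$P_tP_\tau=P_{t+\tau}$, and the convergence $P_tf\to f$ in $L^2(\gamma)$ as
$t\to0$; see \cite{U}.

From now on, $0<\alpha<1$. The \emph{Gaussian Lipschitz space} $\glip_\alpha$
of Gatto and Urbina \cite{GU} is the set of $f\in L^\infty(\rn)$ for which
there is an $A\ge0$ with
\begin{equation}\label{glip}
\|\partial_tP_tf\|_{L^\infty}\le At^{\alpha-1},\qquad t>0.
\end{equation}
One obtains the norm $\|f\|_{\glip_\alpha}$ by adding the least such $A$ to
$\|f\|_{L^\infty}$.

For the Euclidean Poisson integral, the same condition singles out the bounded
$\alpha$-H\"older functions \cite[Chapter~V, \S4]{S}. Our purpose is to give a
short proof of the Gaussian counterpart, which is due to Liu and Sj\"ogren
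\cite[Theorem~1.1]{LS1}. Write $\theta$ for the angle between $x$ and $y$,
with the convention that $\theta=0$ if one of them vanishes.

\begin{thm}[Liu and Sj\"ogren]\label{main}
For a function $f$ on $\rn$, each of these two properties implies the other:
\begin{enumerate}
\item[\rm(i)] $f\in\glip_\alpha$;
\item[\rm(ii)] $f$ can be redefined on a null set so that, for some $K\ge0$
and every $x,y\in\rn$,
\begin{equation}\label{LS}
|f(x)-f(y)|\le K\min\bigg\{|x-y|^\alpha,\
\Big(\frac{|x-y|}{1+|x|+|y|}\Big)^{\frac\alpha2}
+\big((|x|+|y|)\sin\theta\big)^\alpha\bigg\}.
\end{equation}
\end{enumerate}
For the redefined function, $\|f\|_{\glip_\alpha}\simeq|f(0)|+\inf K$.
\end{thm}

Here and below, $X\lesssim Y$ means that $X\le CY$ with $C=C(n,\alpha)$, and
$X\simeq Y$ means that $X\lesssim Y\lesssim X$.

The proof in \cite{LS1} dominates the kernel of $P_t$ and its first
derivatives by a sum of four kernels. The radial derivative requires four more
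kernels and a cancellation argument. The sequel \cite{LS2}, on unbounded
functions, builds on these estimates. They have an interest of their own, and
we neither use nor reprove them. Their place is taken by the following
inequality.

\begin{thm}\label{smooth}
If $g\in L^\infty(\rn)$, $t>0$, $s\ge0$ and $x,y\in\rn$, then
\[
|T_sP_tg(x)-P_tg(y)|\lesssim
\min\Big\{1,\ \frac{\sqrt s+|x-y|}{t}\Big\}\,\|g\|_{L^\infty}.
\]
\end{thm}

The unbounded drift $x\cdot\nabla$ causes no difficulty here, because applying
$T_s$ to \eqref{sub} merely translates $\mu_t$. For $f\in\glip_\alpha$, a
single integration in $t$ turns Theorem \ref{smooth} into the bound
$T_sf(x)-f(y)=O((\sqrt s+|x-y|)^\alpha)$. This accounts for both exponents in
\eqref{LS}. The case $s=0$ is ordinary H\"older continuity. The case $y=x$
gives the exponent $\alpha/2$ along rays, since $T_sf(x)$ is close to
$f(e^{-s}x)$.

Several of the ideas involved are old. The comparison of $T_sf(x)$ with
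$f(e^{-s}x)$, and the pairing of a H\"older condition in space with one along
the flow of the drift, come from Da Prato and Lunardi \cite{DL}. They used such
conditions to describe the interpolation spaces of Ornstein--Uhlenbeck
operators in the supremum norm; see also \cite{L}. Recovering $f$ from
$\partial_tP_tf$ and splitting $P_{2t}=P_tP_t$ is the classical method of
\cite{S}, and it is used in \cite{LS1} too. Estimating derivatives of $\mu_t$
in $L^1$ is also standard; see, for instance, \cite[Lemma~1.1]{G}. Finally, the
correspondence between order $\alpha$ for $P_t$ and order $\alpha/2$ for $T_s$
belongs to the theory of interpolation spaces and fractional powers
\cite{BB,K}. Thus one could also approach Theorem \ref{main} by identifying
$\glip_\alpha$ with an interpolation space for $\sqrt{\mathcal L}$, passing to
$\mathcal L$ by reiteration, applying the theorem of \cite{DL}, and finishing
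with Lemma \ref{geom} below. The integration just described replaces the first
three of these steps, and no result of that theory is needed.

Section \ref{s2} rewrites \eqref{LS} in terms of dilations and compares
dilations with $T_s$. We derive Theorem \ref{main} from Theorem \ref{smooth}
in Section \ref{s3}, and prove the latter in Section \ref{s4}.

\section{Auxiliary results}\label{s2}

\begin{lem}\label{geom}
A function $f$ satisfies \eqref{LS} for some $K$ if and only if there is an
$H$ such that, for all $x,y\in\rn$ and $s\ge0$,
\begin{align}
|f(x)-f(y)|&\le H\min\{1,\,|x-y|^\alpha\},\label{hol}\\
|f(x)-f(e^{-s}x)|&\le Hs^{\alpha/2}.\label{dil}
\end{align}
In that case $\inf K\simeq\inf H$.
\end{lem}

\begin{proof}
Put $q=|x-y|/(1+|x|+|y|)$, and suppose that \eqref{LS} holds. For $y=0$ we
have $\theta=0$ and $q\le1$, so $|f(x)-f(0)|\le K$. This gives \eqref{hol} with
$H=2K$. For $y=e^{-s}x$ we have $\theta=0$ and $q\le1-e^{-s}\le s$, which gives
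\eqref{dil}.

Now suppose \eqref{hol} and \eqref{dil}. By symmetry, it suffices to show for
$|y|\le|x|$ that
\begin{equation}\label{goal}
|f(x)-f(y)|\le H(6q)^{\alpha/2}+H(|y|\sin\theta)^\alpha.
\end{equation}
If $q\ge1/6$, this follows from \eqref{hol}. It does so also if $|x|\le1$,
since then $|x-y|^2\le2|x-y|\le6q$. In the remaining case, $q<1/6$ and $|x|>1$.
Let $\lambda x$ be the orthogonal projection of $y$ on $\rr x$. Then
$|y-\lambda x|=|y|\sin\theta$ and
\[
0\le1-\lambda=\frac{x\cdot(x-y)}{|x|^2}\le\frac{|x-y|}{|x|}\le3q<\frac12.
\]
Hence $\lambda=e^{-s}$ with $0\le s\le(1-\lambda)/\lambda\le6q$. Applying
\eqref{dil} to $f(x)-f(\lambda x)$ and \eqref{hol} to $f(\lambda x)-f(y)$, we
get \eqref{goal}.
\end{proof}

\begin{lem}\label{drift}
If $f$ satisfies \eqref{hol}, then
$|T_sf(x)-f(e^{-s}x)|\lesssim Hs^{\alpha/2}$ for all $x\in\rn$ and $s\ge0$.
\end{lem}

\begin{proof}
By \eqref{mehler} and the inequality $1-e^{-2s}\le2s$, the left-hand side is
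at most $H(2s)^{\alpha/2}\int_\rn|z|^\alpha\,d\gamma(z)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

We take Theorem \ref{smooth} as known in this section. The derivative
\begin{equation}\label{dmu}
\partial_t\mu_t(s)=\frac1t\Big(1-\frac{t^2}{2s}\Big)\mu_t(s),\qquad s>0,
\end{equation}
is continuous in $t$ and is $O((1+s)^{-3/2})$, locally uniformly in $t>0$. So
$t\mapsto\mu_t$ is continuously differentiable in $L^1(\rr)$. For
$f\in L^\infty$, the map $t\mapsto P_tf$ is therefore continuously
differentiable in the supremum norm. This justifies the differentiations in
$t$ below.

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Let $f\in L^\infty$ satisfy \eqref{glip}, and set $g_t=\partial_tP_tf$.
Differentiating $P_{t+\tau}f=P_tP_\tau f$ in $\tau$ at $\tau=t$ gives
$g_{2t}=P_tg_t$, that is,
\begin{equation}\label{split}
\frac{d}{dt}\,P_{2t}f=2P_tg_t.
\end{equation}
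At every point, the right-hand side is bounded by $2At^{\alpha-1}$, which is
integrable near $t=0$. Thus $P_tf$ converges uniformly as $t\to0$. Because of
the convergence in $L^2(\gamma)$, the limit equals $f$ almost everywhere, and
we redefine $f$ to be this limit. In particular, $|f|\le\|f\|_{L^\infty}$
everywhere.

Fix $x,y\in\rn$ and $s\ge0$, and let
\[
\delta=\sqrt s+|x-y|,\qquad h(t)=T_sP_{2t}f(x)-P_{2t}f(y).
\]
Then $h(t)\to T_sf(x)-f(y)$ as $t\to0$, and $h(t)\to0$ as $t\to\infty$ by
Theorem \ref{smooth}. According to \eqref{split},
$h'(t)=2[T_sP_tg_t(x)-P_tg_t(y)]$. Theorem \ref{smooth}, applied to $g_t$,
now yields
\begin{equation}\label{key}
|T_sf(x)-f(y)|\le\int_0^\infty|h'(t)|\,dt
\lesssim A\int_0^\infty\min\Big\{1,\frac\delta t\Big\}\,t^{\alpha-1}\,dt
=\frac{A\,\delta^\alpha}{\alpha(1-\alpha)}.
\end{equation}
The case $s=0$ of \eqref{key} and the boundedness of $f$ give \eqref{hol} with
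$H\lesssim A+\|f\|_{L^\infty}$. The case $y=x$ and Lemma \ref{drift} then give
\eqref{dil}, again with $H\lesssim A+\|f\|_{L^\infty}$. By Lemma \ref{geom},
\eqref{LS} holds, and $|f(0)|+\inf K\lesssim\|f\|_{\glip_\alpha}$.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
Let $f$ satisfy \eqref{LS}. Lemma \ref{geom} shows that $f$ is continuous,
with $\|f\|_{L^\infty}\lesssim|f(0)|+K$. From \eqref{dil} and Lemma
\ref{drift} we get $|T_sf(x)-f(x)|\lesssim Ks^{\alpha/2}$. Each $\mu_t$ has
integral $1$, so $\partial_t\mu_t$ has integral $0$. Using \eqref{dmu} and
substituting $s=t^2r$, we find
\begin{align*}
|\partial_tP_tf(x)|
&=\bigg|\int_0^\infty\partial_t\mu_t(s)\,[T_sf(x)-f(x)]\,ds\bigg|\\
&\lesssim Kt^{\alpha-1}\int_0^\infty
\Big|1-\frac1{2r}\Big|\,r^{\alpha/2}\mu_1(r)\,dr.
\end{align*}
The last integrand is bounded near $0$ and is $O(r^{(\alpha-3)/2})$ at
infinity. As $\alpha<1$, the integral is finite. Hence \eqref{glip} holds with
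$A\lesssim K$, and $\|f\|_{\glip_\alpha}\lesssim|f(0)|+\inf K$.
\end{proof}

\section{Proof of Theorem \ref{smooth}}\label{s4}

We may assume that $\|g\|_{L^\infty}=1$. The quantity to be estimated is then
at most $2$, so we may also assume that $\sqrt s+|x-y|\le t$.

By Fubini's theorem and the semigroup law,
\[
T_sP_tg(x)=\int_0^\infty\mu_t(r)\,T_{r+s}g(x)\,dr
=\int_0^\infty\mu_t(r-s)\,T_rg(x)\,dr.
\]
The function $r\mapsto\mu_t(r)$ increases from $0$ to its maximum at $r=t^2/6$
and then decreases to $0$. Its derivative $\mu_t'$ with respect to $r$
therefore satisfies $\|\mu_t'\|_{L^1(\rr)}=2\max\mu_t\simeq t^{-2}$.
Consequently,
\begin{equation}\label{time}
|T_sP_tg(x)-P_tg(x)|\le\int_\rr|\mu_t(r-s)-\mu_t(r)|\,dr
\le s\,\|\mu_t'\|_{L^1(\rr)}\lesssim\frac s{t^2}\le\frac{\sqrt s}t.
\end{equation}

To pass from $x$ to $y$, let $r>0$ and translate the variable in
\eqref{mehler}:
\[
T_rg(x)=\int_\rn g\big(\sqrt{1-e^{-2r}}\,w\big)\,
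\varphi\Big(w-\frac{x}{\sqrt{e^{2r}-1}}\Big)\,dw,
\qquad\varphi(w)=\pi^{-n/2}e^{-|w|^2}.
\]
Changing $x$ thus translates the density $\varphi$, and we get the familiar
bound
\[
|T_rg(x)-T_rg(y)|\le\frac{|x-y|}{\sqrt{e^{2r}-1}}\,
\|\nabla\varphi\|_{L^1(\rn)}\lesssim\frac{|x-y|}{\sqrt r}.
\]
Integration against $\mu_t$ gives
\begin{equation}\label{space}
|P_tg(x)-P_tg(y)|\lesssim|x-y|\int_0^\infty\frac{\mu_t(r)}{\sqrt r}\,dr
=\frac2{\sqrt\pi}\,\frac{|x-y|}t.
\end{equation}
Adding \eqref{time} and \eqref{space} proves Theorem \ref{smooth}, and with it
Theorem \ref{main}.\hfill$\square$

\end{document}
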